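\documentclass{amsart}
\usepackage{amssymb}
\usepackage[urlcolor=blue,linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\mc{\mathcal{C}}
\newcommand\mb{\mathcal{B}}
\newcommand\ml{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\mathbb{K}^n_{\mathrm{Car}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\acc}{Acc}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{Supp}

\begin{document}
\title[Koll\'ar's minimal volume conjecture]{Koll\'ar's minimal volume conjecture for pairs on smooth and factorial varieties}
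\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J40; Secondary 14E30, 14C20, 11D68}
\keywords{volume, standard coefficients, Sylvester's sequence, bend-and-break, accumulation points}

\begin{abstract}
Let $u_0=1$ and $u_{k+1}=u_k(u_k+1)$. Koll\'ar's conjecture predicts that an
$n$-dimensional log canonical pair $(X,B)$ with standard coefficients and
ample $K_X+B$ has volume at least $u_{n+2}^{-n}$. We prove this in every
dimension when $X$ is smooth or locally factorial, and more generally when all
the divisors $\lfloor m(K_X+B)\rfloor$ are Cartier. Equality holds only for
Koll\'ar's arrangement of hyperplanes in $\PP^n$. For the same class of pairs
we find the optimal bound $m\geq (n+1)u_{n+2}+2$ for birationality of the
pluricanonical maps. We also show that the least accumulation point of their
volumes is $u_{n+1}^{-n}$ up to an explicit factor of size $n^{O(n^2)}$.
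\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,B)$ be a complex projective log canonical pair of dimension $n$ with
$K_X+B$ ample. Its volume is the positive number
$\vol(K_X+B)=(K_X+B)^n$. If the coefficients of $B$ are taken from a set
satisfying the descending chain condition (DCC), then the volumes satisfy the
DCC as well. This is due to Alexeev \cite{Ale94} for $n=2$ and to Hacon,
M\textsuperscript{c}Kernan and Xu \cite{HMX14} in general. In particular there
is a smallest volume, and one would like to know what it is.

The case of greatest interest is that of the \emph{standard coefficients}
\[
\mc_2=\Bigl\{1-\frac1r \Bigm| r\in\N,\ r\geq2\Bigr\}\cup\{1\}.
\]
Define $u_0=1$ and $u_{k+1}=u_k(u_k+1)$. The sequence begins
$1,2,6,42,1806,3263442$, and the numbers $u_k+1$ form Sylvester's sequence.
Koll\'ar \cite{Kol94}, \cite[\S8]{Kol97} considered the pair
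\begin{equation}\label{eq:kollar}
\Bigl(\PP^n,\ \frac12H_0+\frac23H_1+\frac67H_2+\dots+
\Bigl(1-\frac1{u_{n+1}+1}\Bigr)H_{n+1}\Bigr),
\end{equation}
where the $H_i$ are general hyperplanes. Its volume is $u_{n+2}^{-n}$. The
prediction that no pair with standard coefficients has smaller volume is known
as Koll\'ar's conjecture; see also \cite[\S1]{HMX13}. For $n=1$ it is the
classical bound $\frac1{42}$ behind Hurwitz's theorem. Ambro and Barc\u au
\cite{AB15} verified it for general hyperplane arrangements in $\PP^n$. For
surfaces, Alexeev and Mori \cite{AM04} gave an effective but extremely small
lower bound, and Alexeev and Liu \cite{AL19a} placed the least accumulation
point of the volumes in the interval $[\frac1{7^2\cdot42^2},\frac1{42^2}]$.

We prove the conjecture in all dimensions for the following class of pairs.
Write $B=\sum_b bD_b$, where $D_b$ is the reduced sum of the components that
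have coefficient~$b$.

\begin{defn}
We call $(X,B)$ a \emph{Cartier pair} if $K_X+D_1$ and all the divisors $D_b$
with $b<1$ are Cartier.
\end{defn}

Every pair on a smooth, or just locally factorial, variety is a Cartier pair.
For standard coefficients the condition says precisely that
$\lfloor m(K_X+B)\rfloor$ is Cartier for all $m\geq1$. In the theorems below
$n\geq2$, and the pairs need not be log canonical.

\begin{thm}\label{thm:main}
Let $(X,B)$ be a Cartier pair of dimension $n$ with standard coefficients and
ample $K_X+B$. Then
\[
\vol(K_X+B)\geq\frac1{u_{n+2}^n}.
\]
Equality holds if and only if $(X,B)$ has the form \eqref{eq:kollar} for
distinct hyperplanes $H_i$. Up to isomorphism, exactly one such pair is log
canonical.
\end{thm}

\begin{rmk}
We do not prove Koll\'ar's conjecture for arbitrary log canonical
singularities. For instance, the surface of volume $\frac1{48983}$ in
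\cite{AL19b} is not a Cartier pair. The Cartier hypothesis enters only through
Proposition~\ref{prop:degree}; see Remark~\ref{rmk:general}.
\end{rmk}

The reason behind Theorem~\ref{thm:main} is that very small volumes occur only
on projective space. Put
\[
c_n=(n^2+n+1)^{n-1}.
\]

\begin{thm}\label{thm:gap}
Let $(X,B)$ be as in Theorem~\ref{thm:main}. If $X\not\cong\PP^n$, then
\[
\vol(K_X+B)\geq\frac1{(c_nu_{n+1})^n}.
\]
\end{thm}

For large $n$ this is roughly the square root of the minimum. Let $\kk(\mc)$
be the set of volumes of $n$-dimensional log canonical Cartier pairs with
coefficients in $\mc$ and ample $K_X+B$.

\begin{cor}\label{cor:acc}
The following hold.
\begin{enumerate}
\item Below $(c_nu_{n+1})^{-n}$, the set $\kk(\mc_2)$ consists exactly of the
numbers $(b_1+\dots+b_N-n-1)^n$ with $b_i\in\mc_2$ and $\sum b_i>n+1$.
\item The least accumulation point satisfies
\[
\frac1{(c_nu_{n+1})^n}\leq\min\acc\bigl(\kk(\mc_2)\bigr)\leq\frac1{u_{n+1}^n}.
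\]
\end{enumerate}
\end{cor}

Since $c_2=7$, for $n=2$ the interval in (ii) is the one obtained in
\cite{AL19a}, by a different method, for all log canonical surfaces.

Our next result is the optimal form of effective birationality for Cartier
pairs. The bound equals $5420$ for surfaces and $13053770$ for threefolds.

\begin{thm}\label{thm:bir}
Let $(X,B)$ be as in Theorem~\ref{thm:main}. Then
$|\lfloor m(K_X+B)\rfloor|$ defines a birational map for every
\[
m\geq(n+1)u_{n+2}+2.
\]
For the pair \eqref{eq:kollar} this fails when $m=(n+1)u_{n+2}+1$.
\end{thm}

The method applies to other coefficients as well. For a DCC set
$\mc\subset(0,1]$ and an integer $k\geq0$, let $\gamma_k(\mc)$ be the smallest
among $1$ and the positive numbers
\begin{equation}\label{eq:gamma}
b_1+\dots+b_N-j,\qquad b_i\in\mc,\quad j\in\{0,1,\dots,k\}.
\end{equation}
It exists because the finite sums of elements of $\mc$ form a DCC set.

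\begin{thm}\label{thm:dcc}
Let $\mc\subset(0,1]\cap\Q$ be a DCC set and $b_0=\min(\mc\cup\{1\})$. Let
$(X,B)$ be a Cartier pair of dimension $n$ with coefficients in $\mc$ and ample
$K_X+B$. Then either $X\cong\PP^n$ and $\vol(K_X+B)\geq\gamma_{n+1}(\mc)^n$, or
\[
\vol(K_X+B)\geq\Bigl(\frac{b_0\,\gamma_n(\mc)}{c_n}\Bigr)^n.
\]
\end{thm}

The proofs revolve around the least degree $\mu$ of $K_X+B$ on a covering
family of curves. In Section~\ref{sec:curves} we show that $\mu$, if less than
$1$, has the form \eqref{eq:gamma} with $j\leq n+1$, and that
$\mu\geq\gamma_n(\mc)$ unless $X\cong\PP^n$. This rests on the bend-and-break
theorem of Miyaoka and Mori \cite{MM86} with the optimal constant $n+1$, due
to Jovinelly, Lehmann and Riedl \cite{JLR25}, together with an analysis of its
equality case. In Section~\ref{sec:volume} we use the theorem of Ein, K\"uchle
and Lazarsfeld \cite{EKL95} on Seshadri constants to bound the volume in terms
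of $\mu$, losing the factor $c_n$. For standard coefficients, excluding $\PP^n$
gains the factor $u_{n+1}+1$, which exceeds $c_n$ for every $n\geq2$. This is
how a non-sharp estimate leads to a sharp theorem. The results above are
deduced in Sections~\ref{sec:bounds} and~\ref{sec:maps}.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$, except for a reduction to positive characteristic in
Section~\ref{sec:curves}. Varieties and curves are irreducible. A \emph{pair}
$(X,B)$ is a normal projective variety $X$ with a $\Q$-divisor $B$ whose
coefficients lie in $(0,1]$, such that $K_X+B$ is $\Q$-Cartier. We fix a Weil
divisor representing $K_X$, so that multiples of $K_X+B$ can be rounded. A
$\Q$-divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an
effective one. A subset of $X$ is \emph{meagre} if it is a countable union of
proper closed subvarieties.

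\begin{defn}\label{def:mu}
Let $L$ be an ample $\Q$-divisor on a normal projective variety $X$, let
$f\colon Y\to X$ be a resolution, and put $P=f^*L$.
\begin{enumerate}
\item $\mu=\mu(L)$ is the least number $d$ such that the curves $\Gamma\subset X$
with $L\cdot\Gamma=d$ sweep out a dense subset of $X$.
\item $\tau=\tau(L)=\inf\{t\in\R\mid K_Y+tP\text{ is pseudo-effective}\}$.
\end{enumerate}
\end{defn}

Curves of bounded degree form finitely many families. Hence the curves of
degree less than $\mu$ all lie in one proper closed subset of $X$, while no
meagre set contains all the curves of degree $\mu$. For rational $t>\tau$ the
divisor $K_Y+tP$ is big. Pushing forward, we get:
\begin{equation}\label{eq:eff}
K_X+tL\ \text{ is $\Q$-effective for all rational } t>\tau.
\end{equation}

The next lemma is due to Curtiss \cite{Cur22} for $N=k+1$ and to Ambro and
Barc\u au \cite{AB15} in general. We include a proof, following the argument of
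Soundararajan \cite{Sou05}.

\begin{lem}\label{lem:egypt}
Let $k\geq0$ and $2\leq r_1\leq\dots\leq r_N$ be integers with
$\sum(1-1/r_i)>k$. Then
\[
\sum_{i=1}^N\Bigl(1-\frac1{r_i}\Bigr)\geq k+\frac1{u_{k+1}},
\]
with equality if and only if $(r_1,\dots,r_N)=(u_0+1,\dots,u_k+1)$.
Consequently $\gamma_k(\mc_2)=1/u_{k+1}$.
\end{lem}

\begin{proof}
Put $x_i=1/r_i$ and $g=N-k\geq1$, so that $\sum x_i<g$. Let $y_1,y_2,\dots$
be the sequence consisting of $g-1$ ones followed by
$\frac1{u_0+1},\frac1{u_1+1},\dots$. Then
\[
g-\sum_{i=1}^Ny_i=\prod_{i=1}^Ny_i=\frac1{u_{k+1}}.
\]
We show by induction on $N\geq g$, with $g$ fixed, that
$\sum_{i\leq N}x_i\geq\sum_{i\leq N}y_i$ forces $x_i=y_i$ for all $i\leq N$.

For $j<N$ we have $\sum_{i\leq j}x_i\leq\sum_{i\leq j}y_i$, trivially if
$j<g$ and by induction otherwise. So the tails $T_j=\sum_{i=j}^N(x_i-y_i)$ are
nonnegative. Setting $r_0=0$, we get
\[
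\sum_{i=1}^N\log\frac{x_i}{y_i}\ \geq\ \sum_{i=1}^N\Bigl(1-\frac{y_i}{x_i}\Bigr)
=\sum_{j=1}^N(r_j-r_{j-1})T_j\ \geq\ 0,
\]
and the first inequality is strict unless $x_i=y_i$ for all $i$. On the other
hand, $g-\sum x_i$ is a positive integer multiple of $\prod x_i$. Hence
$\prod x_i\leq g-\sum x_i\leq\prod y_i$, and so $x_i=y_i$ for all $i$. Since
$r_1\geq2$, this also gives $g=1$.

For the last assertion, cancel the terms $b_i=1$ of \eqref{eq:gamma} against
$j$. If $j$ becomes negative then the number is at least $1$; otherwise the
first part applies.
\end{proof}

A standard coefficient $b$ satisfies $\lceil mb\rceil\leq(m+1)b$ for all
$m\geq0$, because $\lceil mb\rceil-mb\leq1-\frac1r$ when $b=1-\frac1r$. Thus,
if $B$ has standard coefficients and $L=K_X+B$, then
\begin{equation}\label{eq:round}
K_X+\lceil mL\rceil\leq\lfloor(m+1)L\rfloor\qquad\text{for all }m\geq0.
\end{equation}

\begin{lem}\label{lem:num}
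For every $n\geq2$ one has $2nc_n\leq u_{n+1}$.
\end{lem}

\begin{proof}
For $n=2,3$ this reads $28\leq42$ and $1014\leq1806$. Let $n\geq3$ and
$Q=n^2+n+1\geq13$. Since $(n+1)^2+(n+1)+1\leq2Q$, we have
\[
2(n+1)c_{n+1}\leq2(n+1)(2Q)^n\leq4n^2Q^{2n-2}=(2nc_n)^2.
\]
As $u_{n+2}>u_{n+1}^2$, the lemma follows by induction.
\end{proof}

\section{Covering curves of minimal degree}\label{sec:curves}

\subsection{The equality case in bend-and-break}
The inequality in the following proposition is a consequence of \cite{JLR25}.
The statement about equality is close in spirit to \cite{FJLR26} and
\cite{JLR26}. We need it on an arbitrary normal variety, with a hypothesis only
on the curves through a general point, so we prove both parts directly.

\begin{prop}\label{prop:bb}
Let $L$ be an ample $\Q$-divisor on a normal projective variety $X$ of
dimension $n$. Then $\tau\mu\leq n+1$. If equality holds, then $X$ has Picard
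number one.
\end{prop}

\begin{proof}
We may assume that $\tau>0$. The product $\tau\mu$ does not change when $L$ is
rescaled, so we may also assume that $X\subset\PP^r$ and $L=\cO_X(1)$. Then
$\mu$ is an integer. Choose a hypersurface $\Sigma\not\supset X$ such that
$X^\circ=X\setminus\Sigma$ is smooth, $f\colon Y\to X$ is an isomorphism over
$X^\circ$, and
\begin{itemize}
\item[(a)] every nonconstant morphism $\PP^1\to X$ whose image meets $X^\circ$
has degree at least $\mu$.
\end{itemize}
Let $R\subset X^\circ\times X^\circ$ be the constructible set of pairs $(y,x)$
that lie on the image of a morphism $\PP^1\to X$ of degree $\mu$. Let $R_y$ be
its fibre over $y$.

Suppose first that $R$ is dense. For general $y$, the closure in the Chow
variety of the family of rational curves of degree $\mu$ through $y$ covers
$X$. By (a), all its members are irreducible and reduced. It is standard that
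$X$ then has Picard number one, cf.\ \cite[II.4]{Kol96}. Indeed, any curve on
$X$ lies in the image of a geometrically ruled surface whose fibres map to
members of the family and which has a multisection contracted to $y$.

If $R$ is not dense, we enlarge $\Sigma$ so that
\begin{itemize}
\item[(b)] $\dim R_y\leq n-1$ for every $y\in X^\circ$.
\end{itemize}
It remains to prove that $\tau\mu\leq n+1$ in all cases, and that the
inequality is strict if (b) holds. Put $\delta=\deg\Sigma$.

\medskip
\noindent{\bf Step 1: a large family of maps.}
Fix $0<t<\tau$. Since $K_Y+tP$ is not pseudo-effective, by \cite{BDPP13} it has
negative degree on a covering family of curves. Let $C$ be the normalization of
a member meeting $f^{-1}(X^\circ)$, and let $g$ be its genus.

Spread all the data out over a finitely generated subring of $\mathbb{C}$ and
pass to the geometric fibre over a general closed point. We keep the notation.
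Conditions (a) and (b) persist, since they are constructible conditions on the
finite type scheme of morphisms $\PP^1\to X$ of degree at most $\mu$. Composing
with powers of Frobenius, we obtain morphisms $h\colon C\to Y$ from curves of
genus $g$, of arbitrarily large degree $d=\deg h^*P$, with $-\deg h^*K_Y>td$.
By Mori's estimate \cite[II.1.2]{Kol96},
\[
\dim_{[h]}\Mor(C,Y)\geq td-ng.
\]

Composition with $f$ is injective on the morphisms whose image meets
$f^{-1}(X^\circ)$. Fixing the line bundle $\ml=h^*\cO_Y(P)$ lowers the
dimension by at most $g$. Hence there is an irreducible locally closed subset
\begin{equation}\label{eq:dimV}
V\subset\PP\bigl(H^0(C,\ml)^{r+1}\bigr),\qquad\dim V\geq td-(n+1)g,
\end{equation}
of the projective space of tuples $s=(s_0:\dots:s_r)$, whose points have no
base points and define morphisms $C\to X$ meeting $X^\circ$.

Put $N=\lfloor d/\mu\rfloor+1$, so that $N\mu>d$. Choose distinct general
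points $p_1,\dots,p_N\in C$. After shrinking $V$, evaluation at these points
gives a morphism
\[
\ev\colon V\to(X^\circ)^N.
\]
Let $W$ be its image, and put $q=\dim V-\dim W$.

\medskip
\noindent{\bf Step 2: limits with base points.}
Let $w=(x_1,\dots,x_N)\in W$, and let $s$ be a point of the closure of
$\ev^{-1}(w)$. Let $m_i$ be the multiplicity of $p_i$ in the base divisor of
$s$. Removing the base divisor gives a morphism $h_s\colon C\to X$, and
\begin{equation}\label{eq:budget}
\deg h_s+\sum_{i=1}^Nm_i\leq d.
\end{equation}

\smallskip
\noindent{\bf Claim.} If $m_i=0$, then $h_s(p_i)=x_i$. If $m_i>0$, then
$m_i\geq\mu$. If $m_i=\mu$ and $h_s(p_i)\in X^\circ$, then
$x_i\in R_{h_s(p_i)}$.

\begin{proof}[Proof of the claim]
Choose a smooth pointed curve $(T,0)$ and a family of tuples over $T$ that
equals $s$ at $0$ and lies in $\ev^{-1}(w)$ elsewhere. It defines a rational
map $C\times T\dashrightarrow X$ that contracts $\{p_i\}\times T$ to $x_i$. If
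$m_i=0$, this map is defined at $(p_i,0)$, which gives the first assertion.

Suppose that $m_i>0$. Resolve the base locus by blowing up points, obtaining a
smooth surface $S$ and a morphism $F\colon S\to X$. Then $F^*\cO(1)$ is the
pull-back of $\ml$ minus an exceptional divisor. Let $G$ be the part of that
divisor over $(p_i,0)$. Let $E$ be the part of the central fibre of $S\to T$
over $(p_i,0)$, and let $C_0$ be the strict transform of $C\times\{0\}$. We
have $G\cdot C_0=m_i$ and $G\cdot(C_0+E)=0$. Therefore
\[
F^*\cO(1)\cdot E=-G\cdot E=m_i.
\]
So $F(E)$ is a connected union of rational curves, and it contains both $x_i$
and $h_s(p_i)$. Some component of $E$ is mapped onto a curve through $x_i$, and
has degree at least $\mu$ by (a). If $m_i=\mu$, then all other components are
contracted, and this curve also contains $h_s(p_i)$.
\end{proof}

By the claim, \eqref{eq:budget} and $N\mu>d$, at least one $m_i$ is zero. In
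particular, the image of $h_s$ meets $X^\circ$.

\medskip
\noindent{\bf Step 3: the inequality.}
The closure of $\ev^{-1}(w)$ is projective of dimension at least $q$. On it,
the vector $s(p_i)$ lies in the line representing $x_i$, so $s(p_i)=0$ is a
single linear condition. We can therefore find $s$ in this closure with $m_i>0$
for all $i\leq\min(q,N)$. By Step 2 it follows that $q<N$. Since
$\dim W\leq nN$, the integer
\[
\Delta=(n+1)N-\dim V
\]
is positive, and
\begin{equation}\label{eq:Delta}
q\geq N-\Delta,\qquad\dim W\geq nN-\Delta.
\end{equation}
As $d\to\infty$ we have $d/N\to\mu$, so \eqref{eq:dimV} gives
\begin{equation}\label{eq:lim}
0\leq\limsup_{d\to\infty}\frac{\Delta}{N}\leq n+1-t\mu.
\end{equation}
Letting $t\to\tau$, we obtain $\tau\mu\leq n+1$.

\medskip
\noindent{\bf Step 4: strictness.}
Assume (b). For each $w\in W$ choose $s$ as in Step 3. By \eqref{eq:budget}
and \eqref{eq:Delta},
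\[
\deg h_s+\sum_{i\leq q}(m_i-\mu)\leq d-q\mu\leq\mu\Delta,
\]
and all the terms on the left are nonnegative integers. Thus
$\deg h_s\leq\mu\Delta$, and $m_i=\mu$ for all but at most $\mu\Delta$ of the
indices $i\leq q$. The image of $h_s$ is not contained in $\Sigma$, so $h_s$
sends at most $\delta\mu\Delta$ points into $\Sigma$. By the claim,
\[
x_i\in R_{h_s(p_i)}\quad\text{for at least }\ N-(1+\mu+\delta\mu)\Delta\
\text{ indices }i.
\]
The morphisms $C\to\PP^r$ of degree at most $\mu\Delta$ form a family of
dimension at most $g+(r+1)(\mu\Delta+1)$. Once $h_s$ and the set of these
indices are fixed, each of the corresponding points $x_i$ varies in dimension
at most $n-1$, by (b). Hence
\[
\dim W\leq g+(r+1)(\mu\Delta+1)+nN-N+(1+\mu+\delta\mu)\Delta.
\]
Comparing with \eqref{eq:Delta}, we find
\[
N\leq c\Delta+g+r+1,\qquad\text{where }c=2+(r+\delta+2)\mu.
\]
Now \eqref{eq:lim} gives $n+1-t\mu\geq1/c$. The constant $c$ does not depend
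on $t$, so $\tau\mu\leq n+1-1/c$.
\end{proof}

\subsection{The minimal degree on a Cartier pair}

\begin{prop}\label{prop:degree}
Let $(X,B)$ be a Cartier pair of dimension $n$ with coefficients in a DCC set
$\mc$, such that $L=K_X+B$ is ample. If $X\not\cong\PP^n$, then
$\mu(L)\geq\gamma_n(\mc)$.
\end{prop}

\begin{proof}
Suppose that $\mu<\gamma_n(\mc)$; in particular $\mu<1$. By \eqref{eq:eff},
for each rational $t>\tau$ we can choose an effective $\Q$-Cartier divisor that
is $\Q$-linearly equivalent to $K_X+D_1+tL$. Take a curve $\Gamma$ of degree
$\mu$ that is contained neither in $\supp B$ nor in any of these countably many
divisors. Since $(X,B)$ is a Cartier pair, the numbers
\[
k=-(K_X+D_1)\cdot\Gamma,\qquad d_b=D_b\cdot\Gamma\quad(b<1)
\]
are integers. By the choice of $\Gamma$ and Proposition~\ref{prop:bb}, we have
$d_b\geq0$ and $k\leq\tau\mu\leq n+1$. Moreover,
\begin{equation}\label{eq:mu}
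\mu=\sum_{b<1}d_b\,b-k.
\end{equation}
Here $k\geq0$ because $\mu<1$. The assumption $\mu<\gamma_n(\mc)$ then forces
$k=n+1$. Hence $\tau\mu=n+1$, and $X$ has Picard number one by
Proposition~\ref{prop:bb}.

If $k$ and the $d_b$ had a common divisor $\ell>1$, dividing \eqref{eq:mu} by
$\ell$ would give $\mu/\ell\geq\gamma_n(\mc)$, which is false. So some integral
combination $H$ of $K_X+D_1$ and the $D_b$ satisfies $H\cdot\Gamma=1$. This is
an ample Cartier divisor with $H\equiv L/\mu$ and $K_X+D_1\equiv-(n+1)H$.

We finish with the argument of Kobayashi and Ochiai. By Kawamata--Viehweg
vanishing, $h^0(Y,K_Y+jf^*H)$ is a polynomial in $j\geq1$ with leading term
$H^nj^n/n!$. It vanishes for $j=1,\dots,n$, because $j/\mu<\tau$. So its value
at $j=n+2$ is $(n+1)H^n$. Pushing these sections forward, we see that the
Cartier divisor $A=K_X+D_1+(n+2)H\equiv H$ satisfies
\[
h^0(X,A)\geq(n+1)A^n.
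\]
For any ample Cartier divisor one has $h^0(X,A)\leq n+A^n$, and equality with
$A^n=1$ holds only on $\PP^n$; see \cite[Chapter~I]{Fuj90}. It follows that
$A^n=1$ and $X\cong\PP^n$.
\end{proof}

\section{From curves to volumes}\label{sec:volume}

Write $\varepsilon(L;x)$ for the Seshadri constant of $L$ at a smooth point
$x$. We use the following result, which extends from line bundles to
$\Q$-divisors by scaling.

\begin{thm}[Ein--K\"uchle--Lazarsfeld {\cite[Theorem 3.1]{EKL95}}]\label{thm:ekl}
Let $L$ be a nef $\Q$-divisor on a projective variety $X$, let $\mb\subset X$
be meagre, and let $\alpha>0$. Suppose that $L^k\cdot Z\geq(k\alpha)^k$ for
every subvariety $Z\not\subset\mb$ of dimension $k\geq1$, including $Z=X$. Then
$\varepsilon(L;x)\geq\alpha$ for all $x$ outside a meagre set.
\end{thm}

We also need the usual consequence of vanishing, cf.\
\cite[Proposition 1.3]{EKL95}.

\begin{lem}\label{lem:jets}
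Let $L$ be an ample $\Q$-divisor on a normal projective variety $X$ of
dimension $n\geq2$. Suppose that $\varepsilon(L;x)\geq\alpha$ for very general
$x$, and let $m$ be a positive integer.
\begin{enumerate}
\item If $m\alpha>n+1$, then $|K_X+\lceil mL\rceil|$ generates $1$-jets at a
very general point.
\item If $m\alpha>2n$, then $|K_X+\lceil mL\rceil|$ defines a birational map.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the resolution $f\colon Y\to X$ so that $P=f^*L$ has simple normal
crossing support. Sections of $K_Y+\lceil mP\rceil$ give sections of
$K_X+\lceil mL\rceil$, so we can work on $Y$. Let $\pi$ be the blowup of a very
general point, with exceptional divisor $E$. In case (i) the divisor
$m\pi^*P-(n+1)E$ is nef and big. By Kawamata--Viehweg vanishing,
\[
H^1\bigl(\pi^*(K_Y+\lceil mP\rceil)-2E\bigr)=0,
\]
which proves (i). For (ii), blow up two very general points. The divisor
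$m\pi^*P-nE_1-nE_2$ is the average of the nef and big divisors
$m\pi^*P-2nE_i$. The same vanishing theorem shows that the two points are
separated.
\end{proof}

The next proposition makes no Cartier or log canonical assumption. The idea is
to take the subvariety that is worst for Theorem~\ref{thm:ekl}, and to cut it
down to a curve with the sections provided by that same theorem.

\begin{prop}\label{prop:volume}
Let $L$ be an ample $\Q$-divisor on a normal projective variety $X$ of
dimension $n\geq2$. Let $\sigma\geq0$ be a rational number such that
\[
(m+\sigma)L-(K_X+\lceil mL\rceil)
\]
is $\Q$-effective for every integer $m\geq1$. Put
\[
a=\min\Bigl\{\frac1{\sigma+1},\ \frac{\mu(L)}{c_n}\Bigr\}.
\]
Then $L^n\geq a^n$, and $\varepsilon(L;x)\geq a/n$ for very general $x\in X$.
\end{prop}

\begin{proof}
For a meagre set $\mb$, let $\alpha(\mb)$ be the minimum of
$(L^k\cdot Z)^{1/k}/k$ over all subvarieties $Z\not\subset\mb$, where
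$k=\dim Z\geq1$. The degrees $L^k\cdot Z$ have bounded denominators. So the
minimum exists, and it takes only finitely many values as $\mb$ varies. Choose
$\mb$ so that $\alpha=\alpha(\mb)$ is as large as possible. Then enlarging
$\mb$ does not change $\alpha(\mb)$.

By definition $L^n\geq(n\alpha)^n$, and by Theorem~\ref{thm:ekl} we have
$\varepsilon(L;x)\geq\alpha$ for very general $x$. It is therefore enough to
prove that $n\alpha\geq a$.

Put $m=\lfloor(n+1)/\alpha\rfloor+1$, and choose an effective $\Q$-divisor
\[
F\sim_\Q(m+\sigma)L-(K_X+\lceil mL\rceil).
\]
Enlarge $\mb$ so that it contains the singular locus of $X$, the support of
$F$, and all curves of degree less than $\mu$. By Lemma~\ref{lem:jets}(i), we
may also assume that $|K_X+\lceil mL\rceil|$ generates $1$-jets at every point
outside $\mb$. Take a subvariety $Z\not\subset\mb$ of some dimension $k$ with
$L^k\cdot Z=(k\alpha)^k$, and a smooth point $x$ of $Z$ outside $\mb$.

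Choose members $G_1,\dots,G_{k-1}$ of $|K_X+\lceil mL\rceil|$ through $x$
whose local equations have independent differentials on $Z$ at $x$. Put
$Z_0=Z$, and let $Z_j$ be the component of $Z_{j-1}\cap G_j$ through $x$. The
divisor $G_j+F\sim_\Q(m+\sigma)L$ is effective and $\Q$-Cartier. It does not
contain $Z_{j-1}$, and it cuts out $Z_j$ with multiplicity one. Since $L$ is
ample,
\[
L^{k-j}\cdot Z_j\leq(m+\sigma)\,L^{k-j+1}\cdot Z_{j-1}.
\]
The curve $Z_{k-1}$ passes through $x\notin\mb$, so its degree is at least
$\mu$. Using $m\alpha\leq n+1+\alpha$ and $k\leq n$, we obtain
\[
\mu\leq(m+\sigma)^{k-1}(k\alpha)^k
\leq n\alpha\bigl(n^2+n+(\sigma+1)n\alpha\bigr)^{n-1}.
\]
Hence either $n\alpha>1/(\sigma+1)$, or $\mu\leq n\alpha\,c_n$. In both cases
$n\alpha\geq a$.
\end{proof}

By \eqref{eq:round}, one can take $\sigma=1$ when the coefficients are
standard.

\begin{cor}\label{cor:volume}
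Let $(X,B)$ be any pair of dimension $n\geq2$ with standard coefficients such
that $L=K_X+B$ is ample, and put $a=\min\{\frac12,\mu(L)/c_n\}$. Then
$L^n\geq a^n$, and $\varepsilon(L;x)\geq a/n$ for very general $x\in X$.
\end{cor}

\section{Lower bounds for volumes and accumulation points}\label{sec:bounds}

In this section and the next we write $L=K_X+B$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Proposition~\ref{prop:degree} and Lemma~\ref{lem:egypt} give
$\mu(L)\geq1/u_{n+1}$. By Corollary~\ref{cor:volume},
\begin{equation}\label{eq:notPn}
L^n\geq\frac1{(c_nu_{n+1})^n},\qquad
\varepsilon(L;x)\geq\frac1{nc_nu_{n+1}}
\end{equation}
for very general $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:num} we have $c_nu_{n+1}<u_{n+2}$. So if $X\not\cong\PP^n$,
Theorem~\ref{thm:gap} gives the strict inequality $L^n>u_{n+2}^{-n}$.

Let $X=\PP^n$. List the coefficient of each component of $B$ as many times as
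the degree of that component, obtaining $b_1,\dots,b_N\in\mc_2$. By
Lemma~\ref{lem:egypt},
\begin{equation}\label{eq:Pn}
\deg L=b_1+\dots+b_N-(n+1)\geq\frac1{u_{n+2}},
\end{equation}
and $L^n=(\deg L)^n$. Suppose that equality holds. No $b_i$ equals $1$, since
otherwise $\deg L\geq1/u_{n+1}$. By Lemma~\ref{lem:egypt}, the list consists of
the $n+2$ coefficients in \eqref{eq:kollar}. They are pairwise distinct, so
every component of $B$ is a hyperplane.

Finally, any $j$ of these coefficients add up to more than $j-1$. If the pair
is log canonical, then no $j\leq n+1$ of the hyperplanes can meet in
codimension less than $j$. So the $n+2$ hyperplanes are in general position,
and such an arrangement is unique up to projective equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acc}]
(i) By Theorem~\ref{thm:gap} and \eqref{eq:Pn}, every volume in this range has
the stated form. Conversely, each such number is the volume of an arrangement
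of general hyperplanes.

(ii) For the upper bound, replace the last coefficient in \eqref{eq:kollar} by
$1-\frac1r$ and let $r\to\infty$. The volumes
$(\frac1{u_{n+1}}-\frac1r)^n$ increase to $u_{n+1}^{-n}$.

For the lower bound, consider a convergent sequence of distinct positive
numbers $b_1+\dots+b_N-(n+1)$ with $b_i\in\mc_2$. Since $b_i\geq\frac12$, after
passing to a subsequence $N$ is constant, and each $b_i$ is either constant or
strictly increasing to $1$. The second case occurs for at least one $i$. So the
limit is positive and at least $\gamma_n(\mc_2)=1/u_{n+1}$. By (i), there is no
accumulation point below $(c_nu_{n+1})^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dcc}]
If $X=\PP^n$, then $\deg L\geq\gamma_{n+1}(\mc)$ as in \eqref{eq:Pn}.
Otherwise $\mu\geq\gamma:=\gamma_n(\mc)$ by Proposition~\ref{prop:degree}. Put
$t=(n+2)/\gamma$. Then $t>\tau$ by Proposition~\ref{prop:bb}, so
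\[
(1+t)L-B=K_X+tL
\]
is $\Q$-effective by \eqref{eq:eff}. Since
$\lceil mB\rceil-mB\leq\lceil B\rceil\leq B/b_0$, we also have
\[
K_X+\lceil mL\rceil\leq(m+1)L+\Bigl(\frac1{b_0}-1\Bigr)B.
\]
Thus Proposition~\ref{prop:volume} applies with
$\sigma=1+(\frac1{b_0}-1)(1+t)$. We have
\[
\sigma+1\leq\frac{1+t}{b_0}\leq\frac{n+3}{b_0\gamma}\leq\frac{c_n}{b_0\gamma},
\]
and therefore $a\geq b_0\gamma/c_n$.
\end{proof}

\begin{rmk}\label{rmk:general}
Proposition~\ref{prop:bb} and Corollary~\ref{cor:volume} hold for all pairs
with standard coefficients. The obstacle to the full conjecture is that the
curves of degree $\mu$ may pass through points where $K_X+D_1$ or some $D_b$ is
not Cartier. The numbers $k$ and $d_b$ in \eqref{eq:mu} are then fractional. If
$l(K_X+D_1)$ and all $lD_b$ with $b<1$ are Cartier, multiplying \eqref{eq:mu}
by $l$ still gives $l\mu\geq1/u_{l(n+1)+1}$. Hence
\[
\vol(K_X+B)\geq\bigl(c_n\,l\,u_{l(n+1)+1}\bigr)^{-n}.
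\]
For $l>1$ this is much weaker than the conjectured bound.
\end{rmk}

\section{Pluricanonical maps}\label{sec:maps}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
Let $m-1>(n+1)u_{n+2}$. By \eqref{eq:round},
\begin{equation}\label{eq:sub}
K_X+\lceil(m-1)L\rceil\leq\lfloor mL\rfloor.
\end{equation}

Suppose that $X\not\cong\PP^n$. For very general $x$, \eqref{eq:notPn} and
Lemma~\ref{lem:num} give
\[
(m-1)\,\varepsilon(L;x)>\frac{(n+1)(u_{n+1}+1)}{nc_n}>2n.
\]
By Lemma~\ref{lem:jets}(ii), the left side of \eqref{eq:sub} defines a
birational map. Hence so does the right side.

Suppose that $X=\PP^n$. By \eqref{eq:sub} and \eqref{eq:Pn},
\[
\deg\lfloor mL\rfloor\geq-(n+1)+\frac{m-1}{u_{n+2}}>0,
\]
so $\lfloor mL\rfloor$ is very ample.

It remains to consider the pair \eqref{eq:kollar} with $m=(n+1)u_{n+2}+1$.
Each $u_i+1$ with $i\leq n+1$ divides $u_{n+2}$, so $(m-1)L$ is an integral
divisor, of degree $n+1$. Since $\lfloor B\rfloor=0$, the divisor
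$\lfloor mL\rfloor=K_X+(m-1)L$ has degree zero, and the map it defines is
constant.
\end{proof}

\end{document}
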